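# Exact Termination Criteria for Logic Programs with Arbitrary Tabling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verbaeten, De Schreye and Sagonas gave level-mapping conditions for quasi-termination and LG-termination of logic programs in which some predicates are tabled. They proved these conditions sufficient, and stated that they are necessary when the tabling is "well-chosen". We give conditions that are necessary and sufficient for every tabling. We show that their necessity statement for quasi-termination fails even for well-chosen tablings, and we determine exactly the dependency graphs for which it holds. Tabled dependency graphs fall into five types, on which quasi-termination is respectively trivial, $\Sigma^0_1$-complete, $\Sigma^0_2$-complete, $(\Sigma^0_2\wedge\Pi^0_2)$-complete and $\Pi^1_1$-complete. The last type contains every tabling that is not well-chosen, and it requires level mappings with arbitrarily large computable ordinal values.

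## 1. Introduction

We consider definite logic programs executed from left to right with variant-based tabling [2], where only a chosen set of predicates is tabled. Evaluating a query builds a forest. The program *quasi-terminates* on the query if the forest has finitely many trees and no infinite branch. It *LG-terminates* if the forest is finite.

**Previous results.** Decorte, De Schreye, Leuschel, Martens and Sagonas [3] characterised both notions when all predicates are tabled. For mixed execution, the strongest results I know are those of Verbaeten, De Schreye and Sagonas [11, Theorems 2 and 3], which build on [12]. They state:

- *Quasi-acceptability* implies quasi-termination, and *LG-acceptability* implies LG-termination.
- Both converses hold if the tabling is *well-chosen*.

Later work treats sufficient conditions based on size-change graphs [5], general orderings for untabled execution [9], and tabling with subgoal abstraction, which is a different execution mechanism [7]. I know of no exact criterion for an arbitrary tabling.

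**New results.**

1. We remove the hypothesis that the tabling is well-chosen. Theorems 1 and 2 characterise both notions for all programs, tablings and query sets. They use two level mappings, and the conditions of [11] are the special case where the two coincide.
2. The first converse above is false as stated (Example 1). Theorem 3 gives the exact condition on the dependency graph under which it holds. The second converse is true, but its proof in [11] uses the first. We give a new proof and show that its hypothesis cannot be weakened.
3. For every tabled dependency graph, Theorem 3 determines which level mappings are needed and the exact degree of undecidability of quasi-termination. In particular, the ordinal bound in Theorem 1 is optimal.
4. It is decidable whether all calls have size at most a given bound, even when they have infinitely many answers (Theorem 4). Consequently, quasi-termination of a fully tabled program on a query is semi-decidable.

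The $\Pi^1_1$ lower bound adapts an idea from countable nondeterminism, where Apt and Plotkin [1] showed that termination proofs need all computable ordinals.

## 2. Definitions and statements

Let $P$ be a finite definite program over a finite signature, $T$ its set of tabled predicates, and $S$ a set of atomic queries. Atoms are identified up to renaming. The *size* of a term or atom counts all symbol occurrences, including variables. There are finitely many atoms of each size. Adjectives defined for predicates also apply to their atoms.

Paths in graphs may repeat vertices. A *cycle* is a closed path of positive length. A path is *untabled* if all its vertices are untabled. *Component* means strongly connected component.

The *dependency graph* $D$ has an arc $p\to q$ when $q$ occurs in the body of a clause for $p$. We call $(D,T)$ the *scheme* of the program; arities are not part of the scheme. The tabling is *well-chosen* if no pair of untabled predicates, equal or not, lies both on an untabled cycle and on a cycle meeting $T$. Equivalently, no component of $D$ contains both a tabled predicate and an untabled cycle.

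### Calls and forests

LD-resolution is SLD-resolution with leftmost selection. An atom *LD-terminates* if its LD-tree is finite. Let $\mathrm{Ans}(A)$ be the set of LD-computed instances of $A$, called its *answers*.

The *call graph* has an arc $A\to B$, and $B$ is a *child* of $A$, if $B=B_i\theta\sigma$, where

- $H\leftarrow B_1,\dots,B_n$ is a clause of $P$, renamed apart;
- $\theta=\mathrm{mgu}(A,H)$;
- $\sigma$ is an LD-computed answer substitution for $(B_1,\dots,B_{i-1})\theta$.

The arc relation is computably enumerable. Let $R(A)$ be the set of atoms reachable from $A$, including $A$. These are the atoms selected in LD-derivations of $A$. Put $R(S)=\bigcup_{Q\in S}R(Q)$.

We use the standard theorem that tabling changes neither the calls nor their computed answers ([4, Theorem 2.1], as quoted in [11, §3.2]). It gives the following description of the forest of a query $Q$.

There is one tree for each *root*, where the roots are $Q$ and the tabled atoms of $R(Q)$. In each tree, the root and all selected untabled atoms are resolved against program clauses. A tabled atom $B$ selected below the root is resolved against the members of $\mathrm{Ans}(B)$. The tree of a root $A$ computes exactly $\mathrm{Ans}(A)$.

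Termination on $S$ means termination on every $Q\in S$.

### The criteria

An arc of the call graph is *recursive* if the corresponding arc of $D$ lies on a cycle. It is *critical* if the corresponding arc of $D$ lies on an untabled cycle.

**Definition.** A *ranking* for $P,T,S$ is a pair of maps $f:R(S)\to\mathbb N$ and $g:R(S)\to\mathrm{Ord}$ such that:

- **(R1)** $f(A)\ge f(B)$ for every arc $A\to B$;
- **(R2)** for each $Q\in S$, $f$ is finite-to-one on the tabled atoms of $R(Q)$;
- **(R3)** $g(A)>g(B)$ for every critical arc $A\to B$.

The critical arcs are exactly those on which [11] requires a strict decrease. Thus *quasi-acceptability* says that there is a ranking with $f=g$.

Write $\omega_1^{CK}$ for the least non-computable ordinal.

**Theorem 1.** For all $P,T,S$, the program quasi-terminates on $S$ if and only if it has a ranking. The ranking can be chosen with $f(A)\ge\mathrm{size}(A)$ for all tabled $A$, and with all values of $g$ below $\omega_1^{CK}$.

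For LG-termination, extend the call graph as follows. For every recursive arc $A\to B$ with $B$ tabled, and every $C\in\mathrm{Ans}(B)$, add an *answer arc* from $A$ to an *answer vertex* $C^a$. This vertex is a childless copy of $C$. The result is the call graph of the transformed program $P^a$ of [11]. Write $R^a$ for reachability in it.

**Definition.** An *LG-ranking* is a pair of maps $f,g:R^a(S)\to\mathbb N$ such that:

- **(L1)** $f(A)\ge f(B)$ for every recursive arc and every answer arc $A\to B$;
- **(L2)** for each $Q\in S$, $f$ is finite-to-one on the answer vertices of $R^a(Q)$, and on those tabled atoms of $R(Q)$ whose predicate lies on a cycle;
- **(L3)** $g(A)>g(B)$ for every critical arc $A\to B$.

*LG-acceptability* says that there is an LG-ranking with $f=g$.

A criterion is *complete for a scheme* if it holds whenever a program with that scheme terminates, in the corresponding sense, on a set of queries.

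**Theorem 2.**

(a) For all $P,T,S$, the program LG-terminates on $S$ if and only if it has an LG-ranking. One can choose $f\ge\mathrm{size}$.

(b) LG-acceptability is complete for a scheme if and only if the tabling is well-chosen.

**Example 1.** Table only `nat` in the following program, and take the query `top`.

```
top        ← nat(X), down(X).
nat(0).
nat(s(X))  ← nat(X).
down(s(X)) ← down(X).
```

Every component of $D$ is a single predicate, so the tabling is well-chosen. The forest has two trees, rooted at `top` and `nat(X)`, and all their branches are finite. So the program quasi-terminates.

Suppose there were a ranking with $f=g$. For every $n$ there is a path
$$\mathtt{top}\to\mathtt{down}(s^n(0))\to\dots\to\mathtt{down}(0)$$
with $n$ critical arcs. Hence $f(\mathtt{top})\ge n$ for all $n$, which is impossible. The same argument applies if `top` is also tabled.

This refutes the necessity part of [11, Theorem 2]. The proof there infers that a graph without infinite paths has finitely many layers, which can fail under infinite branching. A ranking in our sense is given by $f=0$ and $g(\mathtt{down}(s^n(0)))=n$, with $g=0$ elsewhere.

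### The classification

A predicate is *wide* if it has a path in $D$, possibly of length zero, to a tabled predicate that lies on a cycle. Otherwise it is *narrow*. A predicate is *looping* if an infinite untabled path of $D$ starts at it.

Let $\mathrm{QT}(D,T)$ be the following problem: given a program with scheme $(D,T)$ and one atomic query, does the program quasi-terminate on the query? Write $\Sigma^0_2\wedge\Pi^0_2$ for the class of intersections of a $\Sigma^0_2$ set with a $\Pi^0_2$ set. Hardness refers to many-one reductions.

**Theorem 3.** Every scheme has exactly one of the following types, with the stated complexity.

| Type | Condition on $(D,T)$ | $\mathrm{QT}(D,T)$ |
|---|---|---|
| 0 | $D$ has no cycle | always true |
| 1 | $D$ has a cycle, but no arc from a wide to an untabled predicate | $\Sigma^0_1$-complete |
| 2 | There is an arc from a wide to an untabled predicate, but none from a wide to a looping predicate | $\Sigma^0_2$-complete |
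| 3 | There is an arc from a wide to a looping predicate, but no wide predicate lies on an untabled cycle | $(\Sigma^0_2\wedge\Pi^0_2)$-complete |
| 4 | A wide predicate lies on an untabled cycle | $\Pi^1_1$-complete |

Moreover:

(a) Quasi-acceptability is complete for a scheme if and only if its type is at most 2.

(b) Rankings with $g$ valued in $\mathbb N$ are complete for a scheme if and only if its type is at most 3.

(c) Every scheme of type 4 has a single program with the following property. For each $\alpha<\omega_1^{CK}$, the program quasi-terminates on some query $Q$ for which every ranking has $g(Q)\ge\alpha$.

Every tabling that is not well-chosen has type 4. A criterion of the form "there exist finitely many maps from atoms to $\mathbb N$ satisfying a given arithmetical condition" is $\Sigma^1_1$, and a $\Pi^1_1$-complete set is not $\Sigma^1_1$. So no such criterion characterises quasi-termination for any scheme of type 4.

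The entry for type 1 rests on the following result.

**Theorem 4.** There is an algorithm that, given $P$, $Q$ and $d\in\mathbb N$, decides whether every atom of $R(Q)$ has size at most $d$. If so, it also computes the call graph on $R(Q)$.

## 3. From forests to call graphs

Consider two properties of a query $Q$.

- **(F)** $R(Q)$ contains finitely many tabled atoms.
- **(W)** $R(Q)$ contains no infinite untabled path.

An infinite untabled path eventually stays over one component of the finite graph $D-T$, and from then on all its arcs are critical. So (W) holds if and only if $R(Q)$ contains no infinite path of critical arcs.

Suppose a path from $Q$ has only finitely many occurrences of tabled atoms. To *cut* it is to discard everything before the last such occurrence, if there is one. The remaining path starts at a root, and all its later atoms are untabled.

**Lemma 1.**

(a) $P$ quasi-terminates on $Q$ if and only if (F) and (W) hold.

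(b) $P$ LG-terminates on $Q$ if and only if (W) holds, $R(Q)$ is finite, and every atom of $R(Q)$ has finitely many answers.

*Proof.* Call a derivation *mixed* if it resolves untabled atoms against clauses and tabled atoms against their answers. A conjunction has the same computed answers under mixed derivations as under LD-derivations. Indeed, an answer step can be expanded into an LD-refutation of the selected atom, and such a refutation can be contracted into an answer step.

It follows that every arc is realised by one clause step, followed by a mixed refutation of the preceding body atoms. Concatenating these steps gives:

> (∗) If $B\to C_1\to C_2\to\cdots$ is a finite or infinite path, $B$ is a root, and all $C_j$ are untabled, then $C_1,C_2,\dots$ are selected in this order along one branch of the tree of $B$.

(a) Property (F) says that there are finitely many trees. We show that (W) fails exactly when some tree has an infinite branch.

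If (W) fails, extend an infinite untabled path backwards to $Q$ and cut it. By (∗), there is an infinite branch.

Conversely, take an infinite branch. Arrange the atom occurrences selected on it into a tree, in which the parent of an occurrence is the occurrence whose clause step introduced it. This tree is infinite. It is finitely branching because clause bodies are finite. By König's lemma it has an infinite path.

Label each occurrence on this path by its instance at the time of selection. When a body atom is selected, the preceding atoms of that body have been refuted. Hence consecutive labels are joined by an arc of the call graph. Every occurrence on the path was resolved against a program clause, so all except possibly the first are untabled. Thus (W) fails.

(b) Under the three conditions, part (a) gives finitely many trees without infinite branches. These trees are finitely branching, so they are finite.

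Conversely, suppose the forest is finite. Then (W) holds by (a), and every root has finitely many answers. Any other $C\in R(Q)$ is selected at some node: cut a path from $Q$ to $C$ and apply (∗). Hence $R(Q)$ is finite. Every answer of $C$ is computed by a mixed refutation, which appears as a branch segment starting at that node. There are only finitely many such segments. ∎

**Lemma 2.**

(a) If every child of $A$ has finitely many answers, then $A$ has finitely many children and finitely many answers.

(b) Let $X$ be a set of atoms containing no infinite path. Suppose that every child of an atom of $X$ either lies in $X$ or has finitely many answers. Then every $A\in X$ has finitely many children and answers, and only finitely many paths from $A$ stay in $X$.

*Proof.* (a) Fix a clause whose head unifies with $A$. A computed answer for the first $i$ body atoms consists of a computed answer for the first $i-1$, followed by an answer of the resulting child. By induction on $i$, there are finitely many up to renaming. Since $P$ is finite, the claim follows.

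(b) Apply (a) by well-founded induction on $X$, and then use König's lemma. ∎

**Lemma 3.** A narrow atom $A$ satisfies (W) if and only if it LD-terminates. In that case there are only finitely many paths from $A$, and all are finite.

*Proof.* An infinite path from $A$ eventually uses only predicates that lie on cycles. These are untabled because $A$ is narrow. So (W) holds for $A$ exactly when there is no infinite path from $A$ at all.

By Lemma 1(a) with $T=\emptyset$, this says that the LD-tree has no infinite branch. As LD-trees are finitely branching, it says that the LD-tree is finite. The last assertion follows from Lemma 2(b) with $X=R(A)$. ∎

## 4. The two characterisations

### Proof of Theorem 1

Let $(f,g)$ be a ranking and let $Q\in S$. By (R1), $f\le f(Q)$ on $R(Q)$. So (R2) gives (F). Condition (R3) excludes infinite paths of critical arcs, which gives (W). Now apply Lemma 1(a).

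Conversely, suppose $P$ quasi-terminates on $S$. Then (F) and (W) hold for every $A\in R(S)$. Define
$$f(A)=\max\{\mathrm{size}(B):B\in R(A)\text{ is tabled}\},$$
$$g(A)=\sup\{g(B)+1:A\to B\text{ is critical}\},$$
with value $0$ for the empty set. The maximum exists by (F), and the recursion is well-founded by (W).

If $A\to B$, then $R(B)\subseteq R(A)$, which gives (R1). For tabled $A$ we have $f(A)\ge\mathrm{size}(A)$, which gives (R2). Condition (R3) holds by definition.

Finally, consider the tree of finite paths of critical arcs from $A$, with each arc accompanied by a derivation witnessing it. This tree is computable and well-founded, and its rank is $g(A)$. The rank of such a tree is a computable ordinal [8, Chapter 16]. ∎

### Proof of Theorem 2(a)

Let $(f,g)$ be an LG-ranking and let $Q\in S$. Condition (L3) gives (W). By Lemma 1(b), it suffices to prove the following for every $A\in R(Q)$: the set $R(A)$ is finite, and its members have finitely many answers. We use induction on the acyclic order of the components of $D$.

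Let $K$ be the component of the predicate of $A$. Let $Y$ be the set of atoms of $R(A)$ whose predicate lies in $K$. The induction hypothesis covers all children of atoms of $Y$ that lie outside $Y$. If $K$ contains no cycle, it covers all children of $A$, and Lemma 2(a) finishes the step.

Suppose $K$ contains a cycle. Every atom of $Y$ is reached from $A$ by recursive arcs. By (L1), $f\le f(A)$ on $Y$ and on the answer vertices attached to $Y$. So (L2) gives two facts:

- $Y$ contains finitely many tabled atoms.
- Every tabled atom of $Y$ that is a child of an atom of $Y$ has finitely many answers.

Lemma 2(b) therefore applies to the set $X$ of untabled atoms of $Y$. It follows that every child of an atom of $Y$ has finitely many answers. By Lemma 2(a), every atom of $Y$ has finitely many children and answers.

Each atom of $X\setminus\{A\}$ is reached by a path inside $X$ that starts at a child of $A$ or at a child of a tabled atom of $Y$. There are finitely many such starting points, and finitely many such paths from each. Thus $Y$ is finite, and the induction hypothesis shows that $R(A)$ is finite.

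Conversely, suppose $P$ LG-terminates on $S$. By Lemma 1(b), $R^a(A)$ is finite for every $A\in R^a(S)$, and it contains no cycle of critical arcs. Put
$$f(A)=\sum_{B\in R^a(A)}\mathrm{size}(B),$$
and let $g(A)$ be the greatest length of a path of critical arcs from $A$. Then $f$ never increases along an arc, and $f\ge\mathrm{size}$. Hence $(f,g)$ is an LG-ranking. ∎

### Proof of Theorem 2(b), "if"

Suppose the tabling is well-chosen and $P$ LG-terminates on $S$. Take the map $f$ just defined, and let $A\to B$ be critical.

The component of $D$ containing the two predicates has an untabled cycle, so it contains no tabled predicate. A path from $B$ back to $A$ would therefore give an untabled cycle of calls, contradicting (W). Thus $R^a(B)\subsetneq R^a(A)$, and $f(A)>f(B)$. So $(f,f)$ is an LG-ranking. ∎

The "only if" part is proved at the end of Section 7.

## 5. Proof of Theorem 4

We describe execution by inference rules in the style of Earley deduction [6], and then discard large terms. This resembles term-depth abstraction [10], but here the abstraction is exact for the question being asked.

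Call a term or atom *small* if its size is at most $d$. For each atom $A$, fix a representative, and list its variables in order of first occurrence as $\bar x$. For each renamed-apart clause $c$ whose head unifies with $A$, fix an mgu $\theta$. Write $c\theta$ as $H\leftarrow B_1,\dots,B_n$, and let $\bar z$ list its variables.

The following rules derive *items*. Each atom and each tuple of terms in an item is taken up to renaming.

1. Derive $\mathrm{call}(Q)$.
2. From $\mathrm{call}(A)$, if $A$ is small, derive $\mathrm{state}(A,c,0,\bar z)$ for each clause $c$ whose head unifies with $A$.
3. From $\mathrm{state}(A,c,i,\bar t)$ with $i<n$, derive $\mathrm{call}(B)$ and $\mathrm{arc}(A,B)$, where $B=B_{i+1}\{\bar z/\bar t\}$.
4. From the same state and $\mathrm{ans}(B,\bar a)$, if $B$ is small, derive $\mathrm{state}(A,c,i+1,\bar t\{\bar y/\bar a\})$. Here $\bar y$ lists the variables of $B_{i+1}\{\bar z/\bar t\}$ in order of first occurrence, and $\bar a$ is renamed apart.
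5. From $\mathrm{state}(A,c,n,\bar t)$, derive $\mathrm{ans}(A,\bar x\theta\{\bar z/\bar t\})$.

Without the two smallness restrictions, these rules restate LD-resolution. The call and arc items describe the call graph on $R(Q)$. For $A\in R(Q)$, the states record the tuples $\bar z\sigma$, where $\sigma$ is a computed answer substitution for $B_1,\dots,B_i$. The answer items record the answers of $A$. One inclusion follows by induction on inferences, and the other by induction on the length of LD-derivations.

If all calls derived with the restrictions are small, then the restrictions never block an inference. Therefore all atoms of $R(Q)$ are small if and only if the restricted rules derive only small calls. In that case they derive the whole call graph. They may still derive infinitely many state and answer items.

Introduce a new symbol $\top$, and assign it size $d+1$. For a term or atom $u$, put $[u]=u$ if $u$ is small, and $[u]=\top$ otherwise. Extend this *truncation* entrywise to tuples and items. Then
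$$\bigl[\,u\{\bar y/\bar a\}\,\bigr]=\bigl[\,[u]\{\bar y/[\bar a]\}\,\bigr].\tag{1}$$
To check this, note that substitution never decreases size. If $u$ is not small, or contains a variable $y_j$ for which $a_j$ is not small, both sides are $\top$. Otherwise the inner truncations do not affect the result.

By (1), the truncation of the atom $B$ in rules 3 and 4 is determined by the truncated state. In particular, the truncated state determines whether $B$ is small, and if so it determines $B$ and $\bar y$. Again by (1), truncating the premises of any rule does not change the truncation of its conclusion.

Now apply the restricted rules and truncate after every step. By induction on inferences in both directions, this produces exactly the truncations of the items derivable by the restricted rules.

There are only finitely many truncated items. Indeed, there are finitely many small atoms, the tuples have bounded length, and each entry is small or equals $\top$. So the closure can be computed. If it contains $\mathrm{call}(\top)$, answer no. Otherwise answer yes, and output its call and arc items. ∎

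## 6. Theorem 3: completeness and upper bounds

Each of the following statements implies the next:

- a wide predicate lies on an untabled cycle;
- there is an arc from a wide to a looping predicate;
- there is an arc from a wide to an untabled predicate;
- $D$ has a cycle.

Hence the five types partition the schemes.

### One level mapping suffices in types 0–2

Suppose $P$ quasi-terminates on $S$, and let $Q\in S$. We claim that the number of critical arcs on finite paths from $Q$ is bounded.

Take such a path, with first critical arc $C\to C'$. Cut its initial segment ending at $C'$. The resulting segment starts at a root $B$, contains the arc $C\to C'$, and is untabled after $B$. The predicate of $C'$ lies on an untabled cycle, so the atom following $B$ is looping. Since the type is at most 2, $B$ is narrow.

Thus all critical arcs of the original path lie on a path from a narrow root. There are finitely many roots, and by Lemma 3 the paths from each narrow root have bounded length. This proves the claim.

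For $A\in R(S)$, let $m(A)$ be the greatest number of critical arcs on a path from $A$. It is finite by the claim. The pair $(m,m)$ satisfies (R1) and (R3), and it satisfies (R2) by (F). So $P$ is quasi-acceptable.

### Two natural-valued mappings suffice in type 3

Here both ends of every critical arc are narrow. Suppose $P$ quasi-terminates on $S$, and take $f$ from Theorem 1. For narrow $A$, let $g(A)$ be the greatest length of a path from $A$, which exists by Lemma 3. Put $g=0$ elsewhere. Then $(f,g)$ is a ranking.

### Upper bounds

Membership in $R(Q)$ and LD-termination are $\Sigma^0_1$. Property (F) is $\Sigma^0_2$, since it says that some number bounds the sizes of all tabled atoms in $R(Q)$.

**Type 0.** Every atom is narrow and satisfies (W). By Lemma 3, $R(Q)$ is finite, so (F) holds too.

**Type 1.** We claim that $P$ quasi-terminates on $Q$ if and only if $R(Q)$ is finite and has no untabled cycle. The "if" direction follows from Lemma 1(a).

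For the converse, (W) excludes untabled cycles. Let $C\in R(Q)$ not be a root, and cut a path from $Q$ to $C$. The root at its start has an untabled child, so it is narrow. Thus $R(Q)$ consists of the roots and the descendants of narrow roots. It is finite by (F) and Lemma 3.

Now run the algorithm of Theorem 4 for $d=1,2,\dots$. If it returns a graph, accept exactly when that graph has no untabled cycle. This is a semi-decision procedure.

**Type 2.** We claim that $P$ quasi-terminates on $Q$ if and only if there is a finite set $E$ of atoms such that $E$ contains every root and every narrow member of $E$ LD-terminates. This condition is $\Sigma^0_2$.

If $P$ quasi-terminates, take $E$ to be the set of roots and use Lemma 3. Conversely, such a set $E$ gives (F). If (W) failed, cutting would give a root $B$ followed by an infinite untabled path. Then $B$ has a looping child, so $B$ is narrow. As $B\in E$, this contradicts Lemma 3.

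**Type 3.** An infinite path of critical arcs consists of narrow atoms. By Lemma 3, (W) is therefore equivalent to the statement that every narrow atom of $R(Q)$ LD-terminates. This statement is $\Pi^0_2$. Its conjunction with (F) is in $\Sigma^0_2\wedge\Pi^0_2$.

**Type 4.** Property (F) is arithmetical and (W) is $\Pi^1_1$.

## 7. Theorem 3: lower bounds

### Transferring programs between schemes

An *embedding* of a scheme $(D_0,T_0)$ in $(D,T)$ consists of:

- a map $\varphi$ on predicates, not necessarily injective, with $\varphi(r)\in T$ exactly when $r\in T_0$;
- for each arc $r\to r'$ of $D_0$, a path of positive length from $\varphi(r)$ to $\varphi(r')$. If $r'$ is untabled, all vertices of this path after the first must be untabled.

**Lemma 4.** From a program $P_0$ and an embedding of its scheme in $(D,T)$, one can compute a program $P$ with scheme $(D,T)$ and a translation $Q_0\mapsto Q$ of atoms such that:

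(a) $P$ quasi-terminates on $Q$ if and only if $P_0$ quasi-terminates on $Q_0$;

(b) every ranking for $P$ and $Q$ restricts, along the translation, to a ranking for $P_0$ and $Q_0$.

*Proof.* First we subdivide arcs. Suppose the arc $e=(r,r')$ is assigned the path $p_0,\dots,p_m$. Introduce new *relay* predicates $e_1,\dots,e_{m-1}$ with the arity of $r'$, and write $e_m=r'$. Put $\varphi(e_j)=p_j$, and table $e_j$ exactly when $p_j\in T$. In the clauses for $r$, replace each body atom $r'(\bar t)$ by $e_1(\bar t)$. Add the clauses
$$e_j(\bar X)\leftarrow e_{j+1}(\bar X)\qquad(1\le j<m).$$

The answers of the old predicates are unchanged. Each old call arc $A\to r'(\bar t)$ becomes a path
$$A\to e_1(\bar t)\to\dots\to r'(\bar t).$$

A relay call $e_j(\bar t)$ is tabled only if the call $r'(\bar t)$ is tabled. Hence (F) is unaffected, and old untabled paths become untabled paths. Conversely, deleting the relay calls from a new infinite untabled path gives an old one. So (W) is unaffected too.

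Now $\varphi$ maps arcs to arcs. Replace every atom $r(\bar t)$, in clauses and queries, by $\varphi(r)(\hat r(\bar t))$, where $\hat r$ is a new function symbol. This preserves unifiability, unifiers and tabled status. So it preserves answers and call graphs up to isomorphism.

Finally, take a new constant $\bot$. Add the fact $p(\bot)$ for every vertex $p$ of $D$, and the clause $p(\bot)\leftarrow q(\bot)$ for every arc $p\to q$. No translated call unifies with these heads. The scheme is now exactly $(D,T)$, and (a) follows from Lemma 1(a).

An untabled cycle of $D_0$ maps to an untabled cycle of $D$. So each old critical arc has become a nonempty path of critical arcs. Conditions (R1) and (R3) therefore pass to the restriction by transitivity, and (R2) passes to subsets. This proves (b). ∎

### Register machines

Represent a machine configuration by a term $c(\ell,x_1,\dots,x_k,n)$. Here $\ell$ is an instruction label, the $x_j$ are numerals, and $n$ counts steps, so that a computation never repeats a configuration.

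An increment instruction gives the rule
$$c(\ell,\dots,X_j,\dots,N)\Rightarrow c(\ell',\dots,s(X_j),\dots,s(N)).$$
A test-and-decrement instruction gives the two rules
$$c(\ell,\dots,0,\dots,N)\Rightarrow c(\ell',\dots,0,\dots,s(N)),$$
$$c(\ell,\dots,s(X_j),\dots,N)\Rightarrow c(\ell'',\dots,X_j,\dots,s(N)).$$
A halt instruction gives no rule.

For a machine $M$, let $\mathrm{Run}(M)$ consist of the clauses $\mathtt{run}(u)\leftarrow\mathtt{run}(v)$ for its rules $u\Rightarrow v$. For a ground configuration $c_0$, the call graph from $\mathtt{run}(c_0)$ is the computation of $M$ from $c_0$.

We use the following classical facts [8].

- Halting is $\Sigma^0_1$-complete.
- Finiteness of the $e$-th computably enumerable set $W_e$ is $\Sigma^0_2$-complete.
- Halting on all inputs is $\Pi^0_2$-complete.
- There is a uniformly computable sequence of nonempty trees $\Theta_e\subseteq\mathbb N^{<\omega}$ for which well-foundedness is $\Pi^1_1$-complete. The ranks of its well-founded members are unbounded in $\omega_1^{CK}$.

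### Type 1

Whether or not `run` is tabled, $\mathrm{Run}(M)$ quasi-terminates on $\mathtt{run}(c_0)$ exactly when $M$ halts from $c_0$. An infinite computation violates (F) in the tabled case and (W) in the untabled case.

If a tabled predicate of $D$ lies on a cycle, the tabled version embeds there. Otherwise $D$ has an untabled cycle, and the untabled version embeds. Lemma 4 gives $\Sigma^0_1$-hardness.

### Type 2

Given $e$, construct a machine that enumerates $W_e$ and increments register 1 once for each new element. It does not otherwise change that register. Let $c_0$ be its initial configuration, and consider this program:

```
top ← gen(L,K,X), eq(L,[c0|K]), out(X).
gen([c(Z,X1,...,Xk,N)], [], X1).
gen([u|L], [v|K], X) ← gen(L,K,X).     (one clause per rule u ⇒ v)
eq(Y,Y).
out(X).
```

Table `gen` and `out`, and leave `eq` untabled. The predicate `top` may have either status.

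The only `gen` call is $\mathtt{gen}(L,K,X)$. Its answers are
$$L=[u_1,\dots,u_m,c(Z,X_1,\dots,X_k,N)],\qquad K=[v_1,\dots,v_m],\qquad X=X_1,$$
where $m\ge0$ and the $u_j\Rightarrow v_j$ are arbitrary rules, renamed apart. Writing $v_0=c_0$, the `eq` call imposes the equations
$$u_j=v_{j-1}\quad(1\le j\le m),\qquad c(Z,X_1,\dots,X_k,N)=v_m.$$

The term $c_0$ is ground, and every variable of $v_j$ occurs in $u_j$. So these equations are solvable exactly when the chosen rules perform the first $m$ steps of the computation. In that case $X$ becomes the value of register 1 after $m$ steps.

Thus the `out` calls list the values taken by register 1, and (F) holds exactly when $W_e$ is finite. Property (W) always holds.

Let $p\to q$ be an arc of $D$ from a wide to an untabled predicate. Let $t$ be a tabled predicate on a cycle, reachable from $p$. Give `top` the status of $p$. Map `top` to $p$, `eq` to $q$, and both `gen` and `out` to $t$. The arc $p\to q$, a path from $p$ to $t$, and the cycle through $t$ supply the paths of an embedding. Lemma 4 gives $\Sigma^0_2$-hardness.

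### Type 3, and the failure of quasi-acceptability

Suppose $D$ has an arc $p\to q$ from a wide to a looping predicate. Choose $t$ as above. Choose also a predicate $q'$ on an untabled cycle, reachable from $q$ by an untabled path.

Given a second machine $M'$, extend the type 2 program by $\mathrm{Run}(M')$, the two `nat` clauses of Example 1, and
$$\mathtt{top}\leftarrow\mathtt{nat}(Y),\ \mathtt{run}(c'_0(Y)).$$
Here $c'_0(Y)$ is the initial configuration of $M'$ on input $Y$. Table `nat` but not `run`.

Property (F) still holds exactly when $W_e$ is finite. Property (W) now holds exactly when $M'$ halts on all inputs. Extend the embedding by mapping `nat` to $t$ and `run` to $q'$. Since $e$ and $M'$ can be chosen independently, Lemma 4 gives $(\Sigma^0_2\wedge\Pi^0_2)$-hardness.

Example 1 embeds in the same way, with `down` mapped to $q'$. By Lemma 4, the resulting program quasi-terminates but has no ranking with $f=g$. This applies to every scheme of type 3 or 4, and completes the proof of (a).

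### Type 4

Allow a machine to guess an arbitrary natural number. Translate a guess instruction by
$$\mathtt{run}(c(\ell,\dots,X_j,\dots,N))\leftarrow\mathtt{nat}(Y),\ \mathtt{run}(c(\ell',\dots,Y,\dots,s(N))).$$

Let $U$ be the following machine. On input $e$, it starts with the empty sequence. It repeatedly guesses a number and appends it to the sequence, and it halts as soon as the sequence leaves $\Theta_e$.

Let $P_0$ be $\mathrm{Run}(U)$ together with the `nat` clauses, with only `nat` tabled. Let $Q_e$ be the `run` atom of the initial configuration on input $e$.

The only tabled call is $\mathtt{nat}(Y)$, so (F) holds. The infinite paths of `run` atoms from $Q_e$ are the infinite computations of $U$, and these correspond to the infinite branches of $\Theta_e$. Hence $P_0$ quasi-terminates on $Q_e$ exactly when $\Theta_e$ is well-founded.

Suppose $\Theta_e$ is well-founded, and let $(f,g)$ be any ranking for $Q_e$. For $\sigma\in\Theta_e$, let $A_\sigma$ be the call at which $U$ has built $\sigma$ and is about to guess. If $\tau\in\Theta_e$ extends $\sigma$ by one entry, there is a nonempty path of critical arcs from $A_\sigma$ to $A_\tau$. So $g(A_\sigma)>g(A_\tau)$. By well-founded induction, $g(A_\sigma)$ is at least the rank of $\sigma$ in $\Theta_e$. The call for the empty sequence is reached from $Q_e$ by critical arcs, so
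$$g(Q_e)\ge\mathrm{rank}(\Theta_e).$$

In a scheme of type 4, map `run` to a wide predicate on an untabled cycle. Map `nat` to a tabled predicate on a cycle that is reachable from it. This gives an embedding. Lemma 4(a) yields $\Pi^1_1$-hardness, and Lemma 4(b) yields (c). Taking $\alpha=\omega$ in (c) completes (b). Theorem 3 is proved. ∎

### Proof of Theorem 2(b), "only if"

Suppose a component of $D$ contains both a tabled predicate and an untabled cycle. Let $q$ lie on that cycle. Take a path from a tabled predicate of the component to $q$, and let $t$ be its last tabled vertex.

Consider the following program, with only `start` tabled:

```
start ← w(a).      w(a) ← w(b).      w(b) ← start.
```

Its scheme embeds in $(D,T)$, with `start` mapped to $t$ and `w` mapped to $q$. Apply the construction of Lemma 4. The call graph of the translated query `start` is a single cycle, containing a tabled atom and a critical arc. No call has an answer. By Lemma 1(b), the program LG-terminates.

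Every arc of this cycle is recursive, so (L1) forces $f$ to be constant on it. By (L3), $g$ is not constant on it. Hence there is no LG-ranking with $f=g$. ∎
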